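\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\hub}{hub}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\exc}{exc}

\title{A Polynomial-Time Approximation Scheme for Planar A Priori TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the a priori traveling salesman problem, each customer needs a visit independently with a known probability. One cyclic order of the customers is fixed in advance, and the salesman follows it, skipping those who need no visit. The goal is to minimize the expected distance traveled. The known polynomial-time algorithms lose a constant factor, even on planar graphs, where the ordinary TSP has an approximation scheme.

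We give a randomized polynomial-time $(1+\eps)$-approximation for edge-weighted planar graphs and arbitrary probabilities. We first merge nearly interchangeable customers until all probabilities are bounded below. We then patch a near-optimal solution so that it enters and leaves each cluster of a hierarchy through at most two points. The total cost of patching does not grow with the depth of the hierarchy, because a graph resembles a line at most locations and scales.
\end{abstract}

\section{Introduction}

In the \emph{a priori traveling salesman problem}, also called the \emph{probabilistic TSP}, the input is a connected graph $G$ with nonnegative edge lengths and shortest-path metric $d$, and a set of \emph{customers} located at vertices of $G$. Customer $u$ is \emph{active} with probability $p_u\in(0,1]$, independently of the others. A \emph{tour} is a cyclic order $\tau$ of all customers. Its cost is the expected length of the cycle that visits the active customers in this order:
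\begin{equation}\label{eq:cost}
\cost(\tau)=\sum_{(u,v):\,u\ne v} d(u,v)\,p_up_v\prod_{z\text{ after }u\text{ and before }v\text{ in }\tau}(1-p_z).
\end{equation}
We seek a tour of minimum cost $\OPT$. The TSP is the case where every $p_u$ is $1$.

The problem was introduced by Jaillet~\cite{Jai88} and is the basic example of a priori optimization~\cite{BJO90}: it models a delivery route that stays fixed while demand changes from day to day. Constant-factor approximations were found by Shmoys and Talwar~\cite{ST08} and by Garg, Gupta, Leonardi and Sankowski~\cite{GGLS08}. The best published ratio we know of for general metrics is $3.1$, due to Blauth, Neuwohner, Puhlmann and Vygen~\cite{BNPV23}.

These algorithms compute a tour of a subset of the customers and pay a round trip from that subset for each other active customer. The resulting upper bound can exceed the optimum by a factor arbitrarily close to $2$ even when the customers are the leaves of a star~\cite{BNPV23}. So the approximation schemes for the planar TSP~\cite{AGKKW98,Kle06,Kle08} improve only the constant; for instance, the analysis of~\cite{ST08} then gives $3+\eps$. We know of no earlier approximation scheme for the a priori problem on planar graphs, even in quasipolynomial time. We give one in polynomial time.

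\begin{theorem}[Main Theorem]\label{thm:main}
For every fixed $\eps>0$ there is a randomized polynomial-time algorithm that, given an instance of the a priori TSP on a planar graph, returns a tour of cost at most $(1+\eps)\OPT$ with high probability.
\end{theorem}

The theorem makes no assumption on the lengths or probabilities, and it does not require a depot.

\subsection{Related Work}

\emph{A Priori Optimization.} Deterministic algorithms for general metrics achieve the ratios $8$~\cite{ST08}, $6.5$~\cite{vZ11} and $5.9$~\cite{BNPV23}. If the active set is drawn from an explicit list of scenarios instead of a product distribution, the problem is APX-hard already for scenarios of size four~\cite{EIJS18}.

\emph{Planar Approximation Schemes.} Klein's schemes~\cite{Kle06,Kle08} compute a light spanner and contract a cheap edge set to reduce the treewidth. Undoing the contraction is cheap because a TSP tour needs each edge at most twice. We know no analogue of this fact for a priori tours, so we use the spanner but no contraction. We also use the additive embeddings into bounded treewidth of~\cite{FKS19,CCLMST23} and the metric weak coloring numbers of~\cite{BP24}. Multiplicative embeddings now exist with treewidth $O(\eps^{-1}\log n)$~\cite{Le26}, but our dynamic program is polynomial only for constant width. It counts partial routes by type, as in the vehicle routing schemes of~\cite{DM15,JS22}.

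\emph{Patching and Flatness.} Modifying a solution so that it crosses each cluster of a hierarchy only a few times is a technique of Arora~\cite{Aro98}. Bartal, Gottlieb and Krauthgamer~\cite{BGK16} combine it with a separate treatment of dense regions in doubling metrics. Cohen-Addad, Gupta, Klein and Li~\cite{CGKL21} patch against low-diameter decompositions of planar graphs. That a connected set of finite length is flat at most locations and scales is the theme of Jones's traveling salesman theorem~\cite{Jon90}; David and Schul~\cite{DS19} prove a sharp form for doubling spaces. We need a weaker estimate without the doubling assumption, and we prove it directly.

\subsection{Techniques}

The proof has six steps.
\begin{enumerate}
\item \emph{Hubs.} Following~\cite{ST08}, we sample a sparse set of customers and require that their locations are always visited. The distance $r_u$ from a customer to the nearest such hub tells us at which scale it must be served.
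\item \emph{Single-Scale Legs.} With a small loss, a solution splits into legs between hubs. Each leg has a bounded expected number of active customers, all of the same scale.
\item \emph{Merging Customers.} Almost all customers of small probability fall into groups whose members have nearly equal distances to most other customers. We merge each group. The probabilities are then bounded below, so we can pass to a spanner of weight $O_\eps(\OPT)$.
\item \emph{Clusters with Two Ports.} We cluster the spanner from the bottom up. Where it resembles a line, we cut it into segments. We choose the scales so that the remainder has a small net, and there we use a low-diameter decomposition.
\item \emph{Patching.} Losing a small fraction of the cost at each level would be too much, since the number of levels is unbounded. A cut through a single strand of the previous level is free. A cut through several strands has a cost, but the strands are then replaced by one, and the decrease in length pays for it.
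\item \emph{Solving Each Cluster.} Small clusters are solved exactly. For a large cluster we use an additive embedding, and the same decrease in length pays for its error.
\end{enumerate}

\section{Notation and Preliminaries}

The notation $O(\cdot)$ hides only absolute constants. We identify a customer with its location when measuring distances; several customers may share a location. The \emph{mass} $p(X)$ of a set $X$ of customers is the sum of their probabilities. We write $B(x,\rho)$ for the set of vertices within distance $\rho$ of $x$. Diameters of sets are measured in the whole graph. A set is \emph{$\rho$-separated} if its pairwise distances are at least $\rho$.

\paragraph{Walks.} A \emph{stop} is a vertex that is always visited. A \emph{walk} is a sequence of customers and stops that begins and ends with a stop. Its cost is the expected length of the path through its stops and active customers. Deleting an interior entry never increases the cost. A \emph{leg} is a walk without interior stops, and it is \emph{empty} if it has no customers. We view each walk as an edge between its ends. A collection of walks is \emph{Eulerian} if the resulting multigraph is connected and has even degrees. It can then be concatenated into one closed walk of the same cost.

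\begin{lemma}\label{lem:merge}
Replacing a set $X$ of customers at one location by a single customer of probability $q=1-\prod_{u\in X}(1-p_u)$ does not change the optimal cost, whether or not some stops are prescribed.
\end{lemma}
\begin{proof}
Listing $X$ consecutively simulates the merged customer. Conversely, number the members of $X$. Put the merged customer at the position of $u$ with probability $\Pr[u\text{ is the first active member}]/q$. This is the same as skipping all but the first active member, so the expected cost does not increase.
\end{proof}

\paragraph{Planar Metrics.} Planarity enters through the following three statements.

\begin{theorem}[\cite{KPR93,AGGNT19}]\label{thm:ldd}
There is a constant $\beta\ge1$ such that, for every weighted planar graph and $\Delta>0$, one can sample in polynomial time a partition of the vertices into parts of diameter at most $\Delta$, in which each ball $B(v,\rho)$ is split with probability at most $\beta\rho/\Delta$.
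\end{theorem}

\begin{theorem}[\cite{Kle06}]\label{thm:spanner}
Given a weighted planar graph, a set of terminals and $\gamma\in(0,1)$, one can compute in polynomial time a connected subgraph that preserves distances between terminals up to a factor $1+\gamma$. Its weight is $O(\gamma^{-4})$ times that of a minimum Steiner tree of the terminals.
\end{theorem}

The third statement is derived from~\cite{CCLMST23,BP24} in \S\ref{app:portal}.

\begin{lemma}[Portals]\label{lem:portal}
For each $\alpha\in(0,1)$ there is an integer $t$ with the following property. Given a vertex set $X$ of diameter at most $\Delta$ in a weighted planar graph, one can compute in polynomial time:
\begin{itemize}
\item a set $L(z)$ of \emph{portals} for each $z\in X$, and for each $y\in L(z)$ a number $\ell(z,y)\in[0,5\Delta]$ that is a multiple of $\alpha\Delta$;
\item a tree decomposition on the portals, with bags of size at most $t$, in which each $L(z)$ lies in a bag.
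\end{itemize}
For all $z,z'\in X$, the number $\tilde d(z,z')=\min_{y\in L(z)\cap L(z')}(\ell(z,y)+\ell(z',y))$ satisfies
\[ d(z,z')\le \tilde d(z,z')\le d(z,z')+5\alpha\Delta. \]
\end{lemma}

\section{Reducing to Large Probabilities}

Let $\eps$ be small and $1/\eps$ an integer. Instances of total mass less than $16/\eps$ are handled in \S\ref{app:small}. Here we assume that the total mass is at least $16/\eps$.

\subsection{Hubs}

A \emph{hub instance} $I$ consists of customers and a nonempty set of vertices called \emph{hubs}. Let $\hub(u)$ be a hub nearest to $u$ and let $r_u=d(u,\hub(u))$. We assume $r_u>0$, since other customers can be served for free. A \emph{solution} is an Eulerian collection of walks that contains each customer once and each hub as a stop. Let $\opt(I)$ be the least cost of a solution, and let $\Pi(I)=\sum_up_ur_u$. The \emph{trip} of $u$ is the leg $(\hub(u),u,\hub(u))$, which costs $2p_ur_u$.

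\begin{lemma}\label{lem:hubs}
Sample each customer $u$ independently with probability $\eps p_u$, and make the sampled locations the hubs. With probability at least $1/3$ this gives a hub instance with $\opt(I)\le(1+12\eps)\OPT$ and $\Pi(I)\le4\OPT/\eps$.
\end{lemma}
\begin{proof}
Let $S$ be the sample and $\tau$ an optimal tour. By a Chernoff bound, $|S|\ge2$ with probability at least $0.99$.

Let $C_S$ be the cost of $\tau$ when $S$ is always active. Then $C_S\ge\OPT$, and $\opt(I)\le C_S$ if $S\ne\emptyset$. The expectation of $C_S$ is the cost of $\tau$ under probabilities $p'_u\in[p_u,(1+\eps)p_u]$. By~\eqref{eq:cost} it is at most $(1+3\eps)\OPT$.

Set $d(u,\emptyset)=0$. Since $d(u,S\setminus\{u\})$ is independent of the event $u\in S$,
\[ \E\sum_up_u\,d(u,S\setminus\{u\})=\frac1\eps\,\E\sum_{u\in S}d(u,S\setminus\{u\})\le\frac{\OPT}{\eps}. \]
Here the second sum is at most the length of $\tau$ restricted to $S$, and $S$ can be coupled as a subset of the active set. The first sum bounds $\Pi(I)$ when $|S|\ge2$. Apply Markov's inequality to it and to $C_S-\OPT$.
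\end{proof}

\subsection{A Normal Form}

\begin{lemma}[Normal Form]\label{lem:normal}
Let $0<\gamma\le1/10$ and $\Pi=\Pi(I)$. A solution of cost $C$ can be turned in polynomial time into one of cost at most $C+O(\gamma)(C+\Pi)$ that consists of trips and \emph{regular} legs. Each regular leg has hubs as its ends, has mass at most $2/\gamma$, and is assigned a \emph{size} $\lambda$. Its entries have diameter at most $\lambda$, and its customers satisfy $\gamma^5\lambda\le r_u\le\lambda$. The sizes sum to $O(\gamma^{-2})(C+\Pi)$.
\end{lemma}
\begin{proof}
Write the solution as one closed walk from a hub, and delete the stops that are not hubs. Lay out the customers in order as consecutive intervals of lengths $p_u$. Select those hit by a randomly shifted grid of spacing $1/\gamma$, and insert $\hub(u)$ just before each selected $u$. This costs at most $2r_u+2d(u^-,u)$, where $u^-$ is the last stop or active customer before $u$ in the original walk. Customer $u$ is selected with probability $\gamma p_u$, and $\sum_up_u\E\, d(u^-,u)\le C$. So the best shift costs at most $2\gamma(C+\Pi)$. Splitting at all hubs gives legs of mass at most $2/\gamma$.

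Consider a leg of cost $c$ from $a$ to $b$. Let $\rho\ge d(a,b)$ be least such that its customers at distance more than $\rho$ from $a$ have mass at most $\gamma$. Either $\rho=d(a,b)$, or the customers at distance at least $\rho$ have mass more than $\gamma$. In both cases $c\ge\gamma\rho/2$.

First move every customer with $d(a,u)>\rho/\gamma$ to its trip. With probability at least $(1-\gamma)p_u$, such a customer is the only active one at distance more than $\rho$ from $a$. Its removal then saves at least $2d(a,u)-4\rho\ge2(1-2\gamma)r_u$. These events are disjoint, so the trips cost at most $1+O(\gamma)$ times the saving. The net increase is $O(\gamma)c$.

Next move every customer with $r_u<\gamma^3\rho$ to its trip. This costs at most $4\gamma^2\rho\le8\gamma c$. Give what remains the size $\lambda=2\rho/\gamma\le4c/\gamma^2$.
\end{proof}

\subsection{Merging Customers}

\begin{lemma}[Grouping]\label{lem:group}
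For each $\alpha\in(0,1)$ there is a $\delta_0>0$ with the following property. Let $X$ be a set of customers and hubs of diameter at most $\Delta$, with a number $r_u\in[0,\Delta]$ for each customer, and let $\mu>0$. In polynomial time one can find disjoint \emph{pieces} of $X$, each of mass at most $\mu$, discard customers of total mass at most $\alpha(p(X)+\mu)$, and partition the other customers into \emph{groups} of mass at least $\delta_0\mu$. Two distinct members $u,u'$ of a group lie in the same piece and satisfy
\[ |r_u-r_{u'}|\le\alpha\Delta,\qquad |d(u,v)-d(u',v)|\le5\alpha\Delta\quad\text{for all $v\in X$ outside that piece.} \]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:portal}. Make the tree rooted and binary, and give each $z\in X$ its own leaf, with a bag containing $L(z)$. Going upwards, mark a node if the mass in its subtree that lies at or below no marked node exceeds $\mu$. Then also mark all lowest common ancestors of marked nodes. There are at most $2p(X)/\mu$ marks. Deleting the marked nodes leaves at most $1+4p(X)/\mu$ components, each of mass at most $\mu$ and adjacent to at most two marked nodes. The components define the pieces. A marked leaf holds a customer of mass more than $\mu$, which forms its own group.

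A portal shared by an element of a piece and an element outside it lies in one of the adjacent marked bags. Classify the customers $u$ of the piece by $\lfloor r_u/(\alpha\Delta)\rfloor$ and by the values $\ell(u,y)$ on these bags, using $\infty$ for $y\notin L(u)$. Members of a class have the same $\tilde d$-distance to everything outside the piece. The number of classes in a piece is at most some $c=c(\alpha)$. Put $\delta_0=\alpha/(4c)$, discard the classes of mass less than $\delta_0\mu$, and let the others be groups.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $1/\gamma\ge10$ be a fixed integer. There are $\delta>0$ and a randomized polynomial-time algorithm that maps a hub instance $I$ to a number $A\ge0$ and a hub instance $I'$, with all probabilities at least $\delta$ and $\Pi(I')\le2\Pi(I)$, such that:
\begin{enumerate}
\item[(a)] $\E[\opt(I')+A]\le\opt(I)+O(\gamma)(\opt(I)+\Pi(I))$;
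\item[(b)] a solution of $I'$ of cost $C$ yields, in polynomial time, a solution of $I$ of cost at most $C+A+O(\gamma)(C+\Pi(I))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\Pi=\Pi(I)$ and $\kappa=\gamma^5$. We discard customers in three rounds, and $A$ is the total cost of their trips.

First, classify customers by $\lfloor\log_{1/\kappa}r_u\rfloor$ and discard the cheapest residue class modulo $1/\gamma$. This adds at most $2\gamma\Pi$ to $A$. The other customers form \emph{bands}. Within a band the values $r_u$ lie in an interval $[\rho,\kappa^{-1/\gamma}\rho]$, and values in different bands differ by a factor of more than $1/\kappa$.

Second, for each band apply Theorem~\ref{thm:ldd} with $\Delta=\beta\kappa^{-1-1/\gamma}\rho/\gamma$. Discard each customer $u$ of the band whose ball $B(u,r_u/\kappa)$ is split. This adds at most $2\gamma\Pi$ in expectation.

Third, for each band and each part of its partition, let $X$ consist of the hubs and the remaining customers of the band in that part. Apply Lemma~\ref{lem:group} with $\alpha=\mu=\gamma^4\rho/\Delta$, which depends only on $\gamma$. \emph{Relocate} each group to one of its members, and merge it by Lemma~\ref{lem:merge}. The result is $I'$. Relocation changes $r_u$ by at most $\gamma^4\rho$, so $\Pi(I')\le2\Pi$.

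We claim that for a solution obtained by Lemma~\ref{lem:normal} from one of cost $C$, performing or undoing the relocation costs $O(\gamma)(C+\Pi)$. A trip is moved to the new nearest hub, which changes its cost by a factor $1+O(\gamma)$. The customers of a regular leg lie in one band. By the second round, all entries of the leg, including its ends, belong to one set $X$. Fix the active set and move the customers one at a time. Moving $u$ changes the length by at most $10\alpha\Delta$ if neither neighbor belongs to the piece of $u$, and by at most $2\Delta$ otherwise. Another customer of that piece is active with probability at most $\mu$. The customers that share a piece with an end of the leg have mass at most $2\mu$. A nonempty leg has size $\lambda\ge\rho$, so its cost changes by at most
\[ \sum_{u\text{ on the leg}}p_u(10\alpha+2\mu)\Delta+4\mu\Delta\le12\gamma^4\sum_{u\text{ on the leg}}p_ur_u+4\gamma^4\lambda. \]
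Summing over the legs proves the claim.

For (b), expand the merged customers, apply Lemma~\ref{lem:normal}, undo the relocation, and add the trips of the discarded customers.

For (a), take an optimal solution of $I$, delete the customers discarded in the first two rounds, and apply Lemma~\ref{lem:normal}. Now delete those discarded in the third round. Those on trips save exactly their contribution to $A$. Those on regular legs contribute at most $2\alpha\Delta(p(X)+\mu)$ for each set $X$ that contains the customers of a nonempty regular leg. This totals at most $2\gamma^4(\Pi+\sum\lambda)$. Finally relocate and apply Lemma~\ref{lem:merge}.
\end{proof}

\subsection{Proof of the Main Theorem}

The next three sections prove the following.

\begin{theorem}\label{thm:core}
Fix $\delta>0$ and $0<\xi\le1/10$. Let $I$ be a hub instance with all probabilities at least $\delta$, on a connected planar graph $H$ with $w$ edges, all of length $1$. In randomized polynomial time one can find a solution of expected cost at most $\opt(I)+O(\xi)W$, where $W=w+\opt(I)+\sum_ur_u$.
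\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:hubs}, and then Proposition~\ref{prop:reduce} with $\gamma=\eps^2$. Let $Q=\opt(I')+\Pi(I')$, and let $n$ bound the numbers of vertices and customers. The hubs and customers of $I'$ have a Steiner tree of weight at most $\opt(I')+\sum_ur_u\le Q/\delta$. So Theorem~\ref{thm:spanner} gives a spanner of weight $w_0\le cQ$, where $c=O(\gamma^{-4}/\delta)$. We may assume $w_0>0$.

Round each edge length up to a positive multiple of $\zeta=\gamma w_0/(2cn^2)$, and subdivide into edges of length $\zeta$. The resulting graph $H$ has polynomial size. Some optimal solution makes at most $2n$ steps, so passing to $H$ raises the optimum by at most $2\gamma Q$. Moreover $\zeta W=O(c)Q$. Theorem~\ref{thm:core} with $\xi=\gamma/c$ therefore solves $I'$ with expected additive error $O(\gamma)Q$.

If Lemma~\ref{lem:hubs} succeeds, Proposition~\ref{prop:reduce} now gives a solution of $I$ of expected cost $(1+O(\eps))\OPT$. Deleting its stops gives a tour of no greater cost. Since every tour costs at least $\OPT$, Markov's inequality gives cost $(1+O(\eps))\OPT$ with constant probability. Repeat, keep the best tour according to~\eqref{eq:cost}, and rescale $\eps$.
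\end{proof}

\section{A Hierarchical Clustering}\label{sec:hier}

From now on we are in the setting of Theorem~\ref{thm:core}, with $w\ge1$, and $d$ is the metric of $H$. Let $k=2/(\xi\delta)$. Fix $\eta>0$ below a small absolute constant, with $\eta\le\xi^5$ and $k\eta\le\xi^3$.

\subsection{Definitions}

\begin{definition}[Flat and Bad Vertices]
Let $D>0$ and $s=\eta D$. A vertex $x$ is \emph{flat} at scale $D$ if $B(x,20D)\ne V(H)$ and there is a vertex $z$ such that $\phi_x=d(z,\cdot)-d(z,x)$ satisfies
\begin{equation}\label{eq:flat}
|\phi_x(u)-\phi_x(v)|\le d(u,v)\le|\phi_x(u)-\phi_x(v)|+3s\qquad\text{for all }u,v\in B(x,20D).
\end{equation}
A vertex is \emph{good} if all vertices within distance $3D$ of it are flat, and \emph{bad} otherwise. Let $N(D)$ be the largest size of an $s$-separated set of bad vertices.
\end{definition}

Flatness can be tested in polynomial time. The next lemma is proved in \S\ref{app:flat}.

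\begin{lemma}[Flatness]\label{lem:flat}
There is a constant $c(\eta)$ such that $\sum_DD\cdot N(D)\le c(\eta)\,w$, where $D$ ranges over the powers of two in $[\eta^{-3},w]$.
\end{lemma}

Let $\Lambda=2^m\ge\eta^{-3}$, where $m$ is sufficiently large in terms of $\eta$. Choose $\theta$ uniformly from $\{0,\dots,m-1\}$. The scales are $D_0=1$ and $D_i=2^\theta\Lambda^i$ for $i\ge1$. Let $h$ be the largest $i\ge1$ with $D_i\le\eta w$, or $0$ if there is none.

For each level $i\le h$ we build a graph $T_i$. Its nodes are called \emph{ports}. Each port is located at a vertex of $H$ and is either a \emph{joint} or a \emph{center}. The length of an edge is the distance between its ends. An edge between two joints is a \emph{link}, and we orient it arbitrarily from a \emph{tail} to a \emph{head}. There is one level-$i$ \emph{cluster} for each link and one for each center. The ports of the cluster are the two ends of the link, or the center itself.

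The graph $T_0$ is $H$, with every vertex a center. We obtain the clusters of level $i+1$ by partitioning the ports of $T_i$; the ports in one class are the \emph{members} of the new cluster. The \emph{parent} of a level-$i$ cluster is the cluster that has its center or its tail as a member. By following parents, every vertex of $H$ belongs to one cluster of each level. Level $h+1$ has a single \emph{root} cluster, whose one port is located at a fixed hub $o$.

The construction maintains these invariants, which clearly hold for $i=0$.
\begin{enumerate}
\item[(I1)] Edges of $T_i$ have length at most $50D_i$. Each vertex of $H$ is within $50D_i$ of the ports of its level-$i$ cluster.
\item[(I2)] Any two ports $a,b$ are joined by a path in $T_i$ that stays within $d(a,b)+50D_i$ of $a$.
\item[(I3)] Links have length between $D_i/2$ and $6D_i$, and no two links have the same ends. There are $O(1)$ joints within $15D_i$ of any joint.
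\end{enumerate}

\subsection{Constructing a Level}

Let $i<h$, and write $D=D_{i+1}$ and $s=\eta D$. Edges of $T_i$ have length at most $50D_i\le s/2$.

\paragraph{Cuts.} Choose a maximal $D$-separated set $X$ of flat vertices. For $x\in X$ and $t\in[-D/10,D/10]$, an edge of $T_i$ \emph{crosses} $(x,t)$ if both its ends lie in $B(x,20D)$ and exactly one has $\phi_x\le t$. By~\eqref{eq:flat}, the ends of all edges crossing $(x,t)$ are within $4s$ of each other and within $D/10+4s$ of $x$. Let $c_x(t)$ be the number of crossing links plus the number of centers incident with a crossing edge.

Call $x$ \emph{thin} if $c_x(t)\le1$ on at least a quarter of the interval, and choose $t_x$ uniformly among these values. Otherwise call $x$ \emph{thick}, and choose $t_x$ uniformly from the whole interval. The edges crossing $(x,t_x)$ form the \emph{cut} $x$. If the cut is nonempty, create a node $q_x$. Locate it at the head of a link of the cut if there is one, and otherwise at a center incident with the cut.

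Delete all cut edges from $T_i$. A resulting component \emph{touches} a cut if it contains an end of one of its edges. It is \emph{plain} if one of its ports is located at a good vertex.

\begin{lemma}\label{lem:plain}
A plain component has diameter at most $5D$, comes within $D/5$ of at most two vertices of $X$, and touches one or two cuts.
\end{lemma}
\begin{proof}
Let $y$ be a port of the component at a good vertex, and let $\phi=\phi_y$. Suppose $x\in X\cap B(y,6D)$, and a path of $T_i$ in $B(y,6D)$ has ends $u,v$ with $\phi(u)\le\phi(x)-D/5$ and $\phi(v)\ge\phi(x)+D/5$. We claim that the path uses an edge of the cut $x$. By~\eqref{eq:flat}, both $|\phi_x(u)|$ and $|\phi_x(v)|$ exceed $D/10$. If the two values had the same sign, then $d(u,v)\le\max\{d(u,x),d(v,x)\}$. But $d(u,v)\ge\phi(v)-\phi(u)\ge d(u,x)+d(v,x)-6s$. So the signs differ, which proves the claim.

Suppose the component leaves $B(y,2.5D)$. Follow a path in it from $y$ to the first port $v$ outside this ball. Some port on the path has $\phi$-value within $s$ of $\phi(v)/2$. That port is at a flat vertex, so it is within $D$ of some $x\in X$. Since $|\phi(v)|\ge2.5D-3s$, the claim applies to $x$, a contradiction.

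If the component came within $D/5$ of three vertices of $X$, their $\phi$-values would differ by at least $D-3s$, and the claim would apply to the middle one. Finally, a component that touches no cut is all of $T_i$. Then (I1) gives $B(y,20D)=V(H)$, although $y$ is flat.
\end{proof}

\paragraph{Link clusters.} For each pair of cuts $x,x'$ touched by a common plain component, create the link $q_xq_{x'}$. Its members are the ports of all plain components that touch both cuts. A plain component that touches only the cut $x$ is added to a link cluster at $q_x$, if there is one. The ends of the new links are the joints of $T_{i+1}$.

\paragraph{Rough clusters.} All other components, and their ports, are \emph{rough}. Let $J$ be a maximal $5s$-separated set of rough ports and let $n_{i+1}=|J|$. Sample two independent partitions by Theorem~\ref{thm:ldd}, with diameters $s$ and $D$. For each part of the first, send all its rough ports $a$ to one common point $g(a)\in J$ with $d(a,g(a))\le6s$. Put two rough ports in the same cluster if their images lie in the same part of the second partition. Each such cluster gets a center, located at one of its members.

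Whenever an edge of $T_i$ joins a rough cluster to another cluster, add to $T_{i+1}$ an edge from the center of the former to a port of the latter. This completes the level.

\subsection{Properties}

\begin{lemma}
The graph $T_{i+1}$ satisfies (I1)--(I3).
\end{lemma}
\begin{proof}
Each $q_x$ is within $D/5$ of $x$, so joints are $D/2$-separated. Now~\eqref{eq:flat} and Lemma~\ref{lem:plain} give (I3). Every member of a cluster is within $12D$ of each port of the cluster, which gives (I1).

If an edge of $T_i$ joins two link clusters, it belongs to a cut that both touch, so they share a joint. Hence a path in $T_i$ yields a connected subgraph of $T_{i+1}$ on the ports of the clusters it visits. Given ports $a,b$ of $T_{i+1}$, apply (I2) in $T_i$ to members of their clusters. The resulting subgraph stays within $d(a,b)+48D+50D_i$ of $a$.
\end{proof}

Let $n_0=|V(H)|$ and $Y=\sum_{i=0}^hD_in_i$. Note that $T_i$ has at most $n_i$ centers. Since distinct cuts are far apart, at most $n_{i+1}$ cuts are touched by rough components.

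\begin{lemma}\label{lem:rough}
We have $\E\sum_{i=1}^hD_in_i\le\eta w$, and hence $\E Y=O(w)$.
\end{lemma}
\begin{proof}
At most $N(D)$ points of $J$ lie in components that are not plain. Any other point of $J$ lies in a plain component that touches a single cut $x$, with no link at $q_x$. Some component that is not plain must touch this cut. Otherwise the components touching it would make up all of $T_i$, and (I1) would give $B(x,20D)=V(H)$. So there are at most $N(D)$ such cuts. By~\eqref{eq:flat}, each has $O(1/\eta)$ points of $J$ within distance $6D$.

Thus $n_i=O(N(D_i)/\eta)$ for $i\ge1$. Each power of two is one of $D_1,\dots,D_h$ with probability at most $1/m$, so Lemma~\ref{lem:flat} gives the bound when $m$ is large.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
Let $a,b$ be ports of $T_i$ with $d(a,b)\le s$. They are members of different clusters with probability $O((d(a,b)+D_i)/D)$. In that event, either both are rough, or their components touch a common cut $x$ with $d(a,q_x)=O(s)$.
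\end{lemma}
\begin{proof}
Fix the path given by (I2). It stays within $\rho=d(a,b)+50D_i\le2s$ of $a$. So only one cut $x$ can meet it, and only if $t_x$ falls in an interval of length $2\rho$. This has probability $O(\rho/D)$, and if the cut meets the path, then both components touch it. Otherwise $a$ and $b$ lie in one component, and they can be separated only if it is rough. For that, both random partitions must separate them or their images. This has probability at most $(\beta d(a,b)/s)\cdot(13\beta s/D)$.
\end{proof}

The \emph{weight} of a level-$i$ cluster is its length if it is a link, and $100D_i$ if it is a center. By (I1), the length of a path in $T_i$ is at most the weight of its links and centers. For a cluster $P$, let $\omega(P)$ be the total weight of its children. Let $\len(P)$ be the length of $P$ if it is a link, and $0$ otherwise. The \emph{excess} of $P$ is
\[ \exc(P)=\max\{0,\omega(P)-\len(P)\}. \]
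For a thick $x$, let $Z_x$ be the set of ports of $T_i$ in $B(x,20D)$ with $|\phi_x|\le D/10+20s$. These ports are within $D/5$ of $x$. Let $\omega_x$ be the weight of the centers and links contained in $Z_x$. Then
\begin{equation}\label{eq:thick}
\omega_x\ge\int_{-D/10}^{D/10}c_x(t)\,dt\ge2\cdot\frac34\cdot\frac D5=0.3D.
\end{equation}
The following lemma keeps errors from accumulating over the levels.

\begin{lemma}[Total Excess]\label{lem:excess}
Summed over all levels, $\sum_{x\text{ thick}}\omega_x=O(Y)$ and $\sum_P\exc(P)=O(Y)$.
\end{lemma}
\begin{proof}
Let $\Phi_i$ be the total length of the links of $T_i$, so $\Phi_0=0$. The level-$i$ clusters have total weight $\Phi_i+O(D_in_i)$. For each new link $P=q_xq_{x'}$, fix a path $Q_P$, inside one of its components, from an end of the cut $x$ to an end of the cut $x'$. The links and centers of $Q_P$ are children of $P$.

If $x$ is thick, $Q_P$ starts within $4s$ of $q_x$. If $x$ is thin, the cut is a single link, or all its edges meet a single center. In the first case, $Q_P$ starts at the location of $q_x$ or at the tail of that link, which is then a further child of $P$. In the second case, $Q_P$ starts within $50D_i$ of $q_x$. By (I3), the second case contributes $O(D_in_i)$ over all new links. Therefore
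\begin{equation}\label{eq:neg}
\sum_{P\text{ of level }i+1}\max\{0,\len(P)-\omega(P)\}=O\Big(D_in_i+\sum_{x\text{ thick}}\omega_x\Big).
\end{equation}

At a thick $x$ we can do better. Let $v$ be the last port of $Q_P$ in $Z_x$, so that $|\phi_x(v)|\ge D/10+19s$. Two links at $q_x$ cannot give ports $v,v'$ with the same sign of $\phi_x$. If they did, then $d(v,v')\le4s$, the path from (I2) would avoid all cuts, and $v,v'$ would lie in one component. So the distances $d(q_x,v)$, together with the next edges of the paths $Q_P$, sum to at most $D/5+50s$. By~\eqref{eq:thick} this is at most $\frac34\omega_x$.

Shortcut every $Q_P$ in this way at its thick ends. By Lemma~\ref{lem:plain}, $Q_P$ meets no third set $Z_{x''}$. So what remains of it uses no weight counted in any $\omega_x$, and
\[ \Phi_{i+1}\le\Phi_i+O(D_in_i)-\frac14\sum_{x\text{ thick}}\omega_x. \]
Summing over $i$ proves the first bound, and also $\Phi_h=O(Y)$. By~\eqref{eq:neg}, the excesses at level $i+1\le h$ sum to at most $\Phi_i-\Phi_{i+1}+O(D_in_i+\sum_x\omega_x)$. The root has excess at most $\Phi_h+100D_hn_h$. Summing again proves the second bound.
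\end{proof}

\section{The Structure Theorem}

The \emph{level} of a number $\lambda$ is the least $i\in\{1,\dots,h\}$ with $\lambda\le D_i$, or $h+1$ if there is none. The level of a customer $u$ is the level of $r_u$. If this level is $i$, then $u$ is \emph{assigned} to the level-$i$ cluster containing $\hub(u)$.

\begin{definition}[States and Realizations]
A \emph{state} of a cluster $P$ is a list of at most two pairs of ports of $P$; the ports of a pair may coincide. A \emph{realization} of the state is a list of walks, one for each pair, defined recursively.

At level $0$, the only realization for a hub $v$ is the walk $(v,v)$, and the only one for any other vertex is the empty list. At a higher level, choose a realization for each child. The walks in these realizations, and the customers assigned to $P$, are the \emph{tokens}. Distribute all tokens into one sequence for each pair, using each child walk in either direction, and add the ports of the pair as first and last stops.
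\end{definition}

A realization for the root contains every customer once and every hub as a stop, so it is a solution.

\begin{theorem}\label{thm:structure}
The least cost of a realization for the root has expectation at most $\opt(I)+O(\xi)W$.
\end{theorem}

We prove the theorem by patching a near-optimal solution, one level at a time. The patching is not part of the algorithm.

\subsection{The Initial Solution}

Apply Lemma~\ref{lem:normal} with $\gamma=\xi$ to an optimal solution. Give the trip of $u$ the size $r_u$, and drop legs of size zero. Every leg has size at least $1$ and at most $k$ customers, and $\sum\lambda=O(\xi^{-2})W$. The level of a leg is the level of its size.

Call a leg \emph{exceptional} if $\eta^2D_i\le\lambda\le D_i/\eta$ for some $1\le i\le h$. For large $m$, this has probability at most $\eta^4$. Move the customers of each exceptional leg to their trips, and keep the emptied leg with its size. Since $\eta\le\xi^5$, every customer now has the same level as its leg. Finally add an empty \emph{dummy} leg $(o,o)$ of level $h+1$.

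After level $i$ has been processed, we will have a realization for each level-$i$ cluster, and a set of legs of level greater than $i$, such that:
\begin{itemize}
\item the legs end at ports of $T_i$, and each customer of level greater than $i$ lies on a leg of its own level;
\item every leg except the dummy has size $\lambda\ge D_i$ and diameter $O(\lambda)$;
\item the legs and the walks of the realizations form an Eulerian multigraph on ports of $T_i$.
\end{itemize}
Here distinct ports count as distinct nodes, even at the same location. These conditions hold for $i=0$.

\subsection{Patching One Level}

Let $i<h$, $D=D_{i+1}$ and $s=\eta D$. The \emph{home} of a level-$(i+1)$ customer $u$ is the center or tail of the level-$i$ cluster containing $\hub(u)$. The home is within $O(r_u)$ of $u$, and it is a member of the cluster to which $u$ is assigned.

\paragraph{Step 1: Breaking legs.} A leg of level $i+1$ is \emph{large} if $\lambda>\eta^2D$. It is \emph{broken} if it is large, or if its ends and the homes of its customers are not all members of one cluster. Remove each customer $u$ of a broken leg. The level-$i$ cluster containing $\hub(u)$ has a walk in its realization, starting at some port $a$. Prepend $(a,u,a)$ to that walk, at cost $O(\lambda)$. Large legs are now empty; give them level $i+2$ and size $D$.

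Each walk of a level-$i$ cluster is \emph{owned} by the parent of that cluster. Each remaining leg of level $i+1$ is owned by the cluster of its first end. Every level-$(i+1)$ customer now lies on a walk owned by the cluster to which it is assigned.

\paragraph{Step 2: Rerouting through gates.} Suppose a walk owned by $P$ has an end $b$ that is a member of $P'\ne P$. Then either the walk is an empty leg from a member $a$ of $P$, or it belongs to a link whose tail $a$ is a member of $P$. In both cases $d(a,b)\le s$.

We choose two \emph{gates} $f,f'$. If $P$ is rough, let $f=g(a)$. If $P'$ is rough, let $f'=g(b)$. Here each point of $J$ in the image of $g$ is treated as one new node, which belongs to the cluster of the ports sent to it. For a link cluster the gate is its joint $q_x$, where $x$ is the cut given by Lemma~\ref{lem:sep}.

Extend the walk from $b$ to $f$. If $f\ne f'$, add an empty leg from $f$ to $f'$, called a \emph{jump}. Add an empty leg from $f'$ to $b$, owned by $P'$. The multigraph remains Eulerian, and the cost rises by $O(s)$. If $ab$ is the link of a thin cut between two link clusters, then $f=f'=q_x$ is located at $b$, and the cost does not rise at all.

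\paragraph{Step 3: Removing jumps.} The jumps have at most $2n_{i+1}$ distinct ends. Keep a spanning forest of them, and double the forest edges needed to restore the parities of the degrees. The multigraph remains Eulerian and has at most $4n_{i+1}$ jumps. Give them level $i+2$ and size $D$.

\paragraph{Step 4: Moving higher legs.} Consider an end $a$ of a leg of level greater than $i+1$. If $a$ is not a port of $T_{i+1}$, it belongs to a new cluster $P$. Move this end to a port $q$ of $P$, and add an empty leg from $a$ to $q$, owned by $P$. This costs $O(D)$.

\paragraph{Step 5: Forming realizations.} Every node other than the ports of $T_{i+1}$ is now incident only with walks owned by its own cluster. The dummy ensures that some port of $T_{i+1}$ is used. Split an Euler tour at all these ports. Apart from the higher legs, each resulting walk is owned by a single cluster and joins ports of that cluster.

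Within each cluster, concatenate these walks until at most two remain, as follows. If some walk joins two distinct ports, absorb all closed walks into it, and concatenate the walks between the two ports three at a time. Otherwise concatenate the closed walks at each port. This preserves parities and connectivity. Deleting the interior stops that do not belong to child walks gives a realization, and the conditions hold for level $i+1$.

\subsection{The Cost of Patching}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
After level $h$, take an Euler tour of all remaining walks and legs. The dummy is within $O(\eta w)$ of $o$, so we can make the tour start at $o$ at that extra cost. This gives a realization for the root. It remains to add up the expected costs.

\emph{Links in Step 2.} Each link has at most two walks. By~\eqref{eq:thick}, the links in a thick cut $x$ cost $O(s)\,\E c_x(t_x)=O(\eta)\omega_x$. A thin cut is free unless a rough component touches it, so thin cuts cost $O(sn_{i+1})$. A link inside a rough component is separated with probability $O(1/D)$ times its length, as in the proof of Lemma~\ref{lem:sep}. Such links are children of rough clusters, whose excess is the whole weight of their children. By Lemmas~\ref{lem:rough} and~\ref{lem:excess}, the total over all levels is $O(\eta w)$.

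\emph{Legs.} Consider a leg of size $\lambda$ and level $j$. Moving its ends at lower levels costs $O(D_{j-1})$ if $j\ge2$, and nothing if $j=1$. Suppose $j\le h$. If the leg is not large, then by Lemma~\ref{lem:sep} it is broken with probability $O(k\lambda/D_j)$, at cost $O(k\lambda+\eta D_j)=O(\eta D_j)$. So its expected cost at level $j$ is $O(k\eta\lambda)$. If it is large, it costs $O(kD_j)=O(k\lambda/\eta^2)$. This includes its treatment at level $j+1$, where it is no longer large.

A leg that is not exceptional is not large, and has $D_{j-1}\le\eta\lambda$ if $j\ge2$. So it costs $O(k\eta\lambda)$. An exceptional leg and its trips cost $O(k^2\lambda/\eta^2)$, and this occurs with probability at most $\eta^4$. The sum over all legs is $O(k\eta)\sum\lambda=O(\xi)W$.

\emph{Jumps and the dummy.} A jump kept in Step 3 at level $i$ costs $O(D_i)$ in all, which totals $O(\eta w)$ by Lemma~\ref{lem:rough}. The dummy costs $O(\sum_{i=1}^hD_i)=O(\eta w)$.
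\end{proof}

\section{Finding a Solution via Dynamic Programming}

Going up the hierarchy, we store one realization for each cluster and each state that has one. Since child walks begin and end with stops, the cost of a realization is the sum of the costs of the child realizations and a connection cost. The connection cost depends only on the child states and the arrangement of the tokens.

Fix a cluster $P$ of level $i+1$, and let $n_P$ be its number of children and assigned customers. Its ports, its customers and the ports of its children have diameter at most $\Delta=\Lambda^2D_i/\eta$. This holds for the root too, since $w<D_{h+1}/\eta$. Let $M=\lceil\Lambda^2/(\eta\xi)\rceil$. If $n_P\le M$, we try all child states and all arrangements, with no error. Otherwise we call $P$ \emph{heavy}.

\begin{lemma}\label{lem:heavy}
For a heavy cluster $P$ and any state, one can find in polynomial time a realization whose cost is within $O(\xi)n_PD_i$ of the best one built from the stored child realizations, if there is one.
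\end{lemma}
\begin{proof}
The empty state can be realized only with no tokens, so assume that the state is nonempty. Fix a port $q$ of $P$. A \emph{route} is a closed walk from $q$ through between $1$ and $M$ tokens. A realization can be cut into at most $2n_P/M+2$ routes, at an extra cost of $2\Delta$ each. Conversely, routes that cover all tokens give a realization of any nonempty state at an extra cost of $3\Delta$. Both losses are $O(\xi)n_PD_i$. So it suffices to choose child states and routes of nearly minimum total cost.

\emph{Rounding.} Apply Lemma~\ref{lem:portal} to the relevant points, with the constant $\alpha=\xi D_i/(M^2\Delta)$. In the connection costs, replace $d$ by $\tilde d$ and round the probabilities down to multiples of $\alpha$. This changes the cost of a route by $O(M^2\alpha\Delta)=O(\xi D_i)$, and there are at most $2n_P$ routes. We solve the rounded problem exactly.

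\emph{The tree decomposition.} For each child link $ab$, choose a portal $y$ attaining $\tilde d(a,b)$, and add $L(a)\cup L(b)$ to every bag that originally contained $y$. This preserves the tree decomposition, because $y\in L(a)\cap L(b)$. Two links that choose the same $y$ have tails within $2(6D_i+5\alpha\Delta)\le15D_i$ of each other. So by (I3) only $O(1)$ links choose each portal, and bags still have size $O(t^2)$. Add $L(q)$ to all bags. Make the tree rooted and binary, and give each child and each customer its own leaf, whose bag contains all its portals.

\emph{Types.} A \emph{pattern} is a sequence of at most $M$ slots, each labeled either as a walk or as a customer with a given rounded probability. The connection cost of a route is a linear combination of $\tilde d$-distances among $q$ and the points in its slots, with coefficients determined by the pattern. A \emph{partial route} at a tree node is a pattern in which a nonempty set of slots is filled with tokens from below that node. Its cost consists of the terms all of whose points are known. Its \emph{type} records the pattern, the set of filled slots, and, for each point $z$ in a filled slot, the values $\ell(z,y)$ on the bag, with $\infty$ for $y\notin L(z)$. The number of types is a constant.

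\emph{The table.} For each tree node and each vector counting the partial routes of each type, store the least cost of choosing states for the children below the node and placing all resulting tokens. Counts are at most $2n_P$, so the table has polynomial size. At a leaf there are constantly many choices.

At an inner node, some partial routes from its two subtrees are merged in pairs. The two routes of a pair must have the same pattern and disjoint filled slots. A portal shared by points from different subtrees lies in the bags of both subtree roots, so the types determine the new cost terms. A portal of $z$ in the new bag also lies in the bag at the root of the subtree of $z$, so the types determine the new type too. It therefore suffices to enumerate how many pairs of each two types are merged, which takes polynomial time. At the root of the tree we require all slots of all routes to be filled.
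\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By induction, the best stored realization for the root exceeds the optimal one by at most $O(\xi)\sum n_PD_i$, summed over the heavy clusters $P$, where $i+1$ is the level of $P$. Each child of $P$ has weight at least $D_i/2$, and each assigned customer has $r_u\ge D_i$. Hence
\[ n_PD_i\le\sum_{u\text{ assigned to }P}r_u+2\exc(P)+2\len(P). \]
Since $P$ is heavy, $2\len(P)\le12\Lambda^2D_i\le n_PD_i/2$. By Lemma~\ref{lem:excess}, the total error is $O(\xi)(\sum_ur_u+Y)$. Its expectation is $O(\xi)W$ by Lemma~\ref{lem:rough}. Theorem~\ref{thm:structure} completes the proof.
\end{proof}

\section{Concluding Remarks}

The exponent of our running time grows very quickly as $\eps$ decreases, because of the counting tables in Lemma~\ref{lem:heavy}. We do not know whether time $f(\eps)\,n^{O(1)}$ is possible. Planarity is used only through Theorems~\ref{thm:ldd} and~\ref{thm:spanner} and Lemma~\ref{lem:portal}, so these are the statements to generalize in order to treat graphs excluding a fixed minor.

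\appendix

\section{Missing Proofs}

\subsection{The Portal Lemma}\label{app:portal}

We use two known results.

\begin{theorem}[\cite{FKS19,CCLMST23}]\label{thm:embed}
Given a weighted planar graph of diameter $\Delta$ and $\alpha\in(0,1)$, one can embed it in polynomial time into a weighted graph of treewidth $O(\alpha^{-4})$, so that no distance decreases and none increases by more than $\alpha\Delta$.
\end{theorem}

Given a totally ordered partition of the vertices of a graph, a part $U'$ is \emph{weakly $R$-reachable} from a part $U$ if some path of length at most $R$ from $U$ to $U'$ meets no part smaller than $U'$.

\begin{theorem}[\cite{BP24}]\label{thm:wcol}
Given a weighted $K_j$-minor-free graph and $\rho>0$, one can compute in polynomial time a totally ordered partition into connected parts of diameter at most $\rho$ with the following property. For each $R>\rho$, the number of parts weakly $R$-reachable from any part is bounded by a function of $j$ and $R/\rho$.
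\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:portal}]
The ball of radius $2\Delta$ around a point of $X$ induces a planar graph of diameter at most $4\Delta$ that preserves the distances within $X$. By Theorem~\ref{thm:embed}, embed it with additive error $\alpha\Delta$ into a graph $G'$ of constant treewidth, and compute a tree decomposition of constant width. The graph $G'$ excludes a clique minor of constant size, so we can apply Theorem~\ref{thm:wcol} with $\rho=\alpha\Delta$.

The portals are the parts. For a vertex $v$ of $G'$, let $L(v)$ be the set of parts weakly $2\Delta$-reachable from the part of $v$. Fix a vertex in each part $y$, and let $\ell(v,y)$ be the distance in $G'$ from $v$ to that vertex, rounded up to a multiple of $\alpha\Delta$. It is at most $2\Delta+3\alpha\Delta$.

The triangle inequality gives $\tilde d\ge d$. A shortest path in $G'$ between $z,z'\in X$ has length at most $2\Delta$. The least part that it meets lies in $L(z)\cap L(z')$, which gives $\tilde d(z,z')\le d(z,z')+5\alpha\Delta$.

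For each portal $y$, the set $\{v:y\in L(v)\}$ is connected in $G'$, because it is a union of parts and contains the witnessing paths to $y$. So replacing each vertex $v$ of each bag by $L(v)$ gives the required tree decomposition.
\end{proof}

\subsection{The Flatness Lemma}\label{app:flat}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
View the edges of $H$ as unit segments, so that trees in $H$ may end inside edges. Let $F(\rho)\le w$ be the infimum length of a tree in $H$ that comes within $\rho$ of every point. The function $F$ is nonincreasing. Fix $D$, and let
\[ s=\eta D,\qquad K=100D,\qquad \Theta=F(s/8)-F(3K)+K. \]
We show that $N(D)=O(\Theta K/s^2)$. This suffices: by telescoping, the values of $\Theta$ over the powers of two $D\le w$ sum to $O(w\log(1/\eta))$.

Let $T$ be a rooted tree of length at most $F(s/8)+K$ that comes within $s/8$ of every point. Any connected subgraph that comes within $2.6K$ of every point contains a tree that comes within $3K$, obtained by cutting its cycles. So such a subgraph is shorter than $T$ by at most $\Theta$. We use this three times.

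\emph{Trimming.} Let $T'$ consist of the root and all points of $T$ that have a descendant at tree distance $K$. Every point of $T$ is within $K$ of $T'$, so $T\setminus T'$ has length at most $\Theta$. Each leaf of $T'$ other than the root has a path of length $K$ below it. Hence $T'$ is a union of $O(\Theta/K)$ paths without interior branch points. Cut each path into \emph{segments} of length $K$ and one shorter remainder. A segment $\sigma$ is \emph{inner} if it has a neighboring segment on both sides within its path. Let $\sigma^+$ be the union of these three. The rest of $T'$, outside the inner segments, is covered by $O(\Theta/K)$ paths of length at most $3K$.

\emph{Straightening.} An inner segment $\sigma$ is \emph{crooked} if the ends of $\sigma^+$ are at distance at most $3K-s$. We can choose a third of the crooked segments so that their paths $\sigma^+$ do not overlap. Replacing these by shortest paths saves $s$ each, so at most $3\Theta/s$ segments are crooked.

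\emph{Reconnecting.} Two inner segments \emph{conflict} if they are distinct, are not neighbors, and are at distance at most $K/2$. We claim that $O(\Theta/K)$ segments have a conflict. Take a spanning forest of the conflict graph, with $e$ edges; at most $2e$ segments have a conflict. Pick each segment with probability $1/2$, and \emph{keep} an inner segment if it is picked and its two neighbors are not. For some outcome, $e'\ge e/64$ forest edges join kept segments.

For each of them add to $T'$ a new edge, representing a shortest path between the two segments. This creates $e'$ independent cycles. The new edges form a forest on the kept segments. So every cycle leaves some kept segment along $T'$, and hence contains a whole neighboring segment, which is not kept. We can therefore delete the interiors of $e'$ such segments, one at a time, without losing connectivity. This saves at least $e'K/2$, which proves the claim.

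\emph{Counting.} Call a point \emph{remote} if it is farther than $s/4$ from all inner segments. Any $s$-separated set of remote points has size $O(\Theta/s)$. Indeed, only $O(\Theta/s)$ of its points can be within $s/4$ of the rest of $T'$. For any other point $y$, the ball of radius $s/4$ around $y$ contains length at least $s/8$ of $T\setminus T'$, and these balls are disjoint.

Fix a maximal $s$-separated set $R$ of remote points. An inner segment is \emph{clean} if it is not crooked, has no conflict, and is farther than $K/4$ from $R$. A point of $R$ is within $K/4$ of at most two inner segments without conflicts. So only $O(\Theta/s)$ inner segments are not clean.

Let $y$ be a vertex within $s/4$ of a clean segment $\sigma$. No point within $23D$ of $y$ is remote, and $\sigma$ has no conflict. So every such point is within $s/4$ of $\sigma^+$. Since $\sigma$ is not crooked, the point at position $t$ along $\sigma^+$ has distance between $t-s$ and $t$ from the start of $\sigma^+$. Let $z$ be a vertex nearest to that start. As $s\ge2$, this $z$ satisfies~\eqref{eq:flat} for every $x\in B(y,3D)$, and it lies outside $B(x,20D)$. Thus $y$ is good.

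Every bad vertex is therefore remote, or within $s/4$ of an inner segment that is not clean. Each such segment is near $O(K/s)$ points of an $s$-separated set. Hence $N(D)=O(\Theta K/s^2)$.
\end{proof}

\subsection{Instances of Small Mass}\label{app:small}

Suppose the total mass $\nu$ is less than $16/\eps$. Choose a customer $z$ minimizing $\Pi=\sum_up_ud(u,z)$, and write $r_u=d(u,z)$. We may assume $\Pi>0$. A cycle through an active set $A$ has length at least $|A|^{-2}\sum_{u,v\in A}d(u,v)$. Given that $u$ and $v$ are active, $\E|A|\le\nu+2$. By Jensen's inequality,
\[ (\nu+2)^2\,\OPT\ge\sum_{u,v}p_up_vd(u,v)\ge\nu\Pi. \]
So an additive error of $O(\gamma)\nu\Pi$ suffices, where $\gamma=\eps/(16/\eps+2)^2$.

First we show that the positions of any set $Z$ of mass $O(\gamma)\nu$ do not matter at this accuracy. Fix a tour and consider the length that $Z$ adds to it.
\begin{itemize}
\item If no member of $Z$ is active, or only one customer is active in all, it adds nothing.
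\item If exactly one $u\in Z$ and some other customer are active, it adds $2r_u$, up to an error of $4\sum_{v\in A\setminus Z}r_v$.
\item If two or more members of $Z$ are active, it adds between $0$ and $2\sum_{v\in A}r_v$.
\end{itemize}
An active customer $v$ enters these error terms only when a member of $Z$ other than $v$ is active, which has probability $O(\gamma)\nu$. So the expected added length is independent of the tour, up to $O(\gamma)\nu\Pi$.

Let $\Delta=\Pi/(\gamma\nu)$. Discard the customers with $r_u>\Delta$, whose mass is at most $\gamma\nu$. Apply Lemma~\ref{lem:group} to the others, with diameter $2\Delta$, $\alpha=\gamma^2$ and $\mu=\gamma^2\nu$. This discards further mass at most $\gamma\nu$ and leaves a constant number of groups.

Relocate each group to one of its members. Moving an active customer changes the length only if another customer is active, which has probability at most $\nu$. The change is $O(\alpha\Delta)$ unless another customer of the same piece is active, which has probability at most $\mu$, and then it is $O(\Delta)$. So the cost of any tour changes by $O(\nu(\nu\alpha+\mu)\Delta)=O(\gamma)\nu\Pi$.

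Merge the groups by Lemma~\ref{lem:merge}, try all their cyclic orders, expand the best one, and insert the discarded customers anywhere. The resulting tour costs $(1+O(\eps))\OPT$, which completes the proof of Theorem~\ref{thm:main}.

\end{document}
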